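\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator*{\res}{res}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\tb}{\mathbf t}
\newcommand{\sbb}{\mathbf s}
\newcommand{\nb}{\mathbf n}

\title{\textbf{Lagrange map, Darboux system\\ and hyperdeterminantal relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
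\maketitle

\begin{abstract}
The symmetric Pl\"ucker coordinates of a Lagrangian subspace, in finite or
infinite dimensions, satisfy the $2\times2\times2$ hyperdeterminantal
relations. Arthamonov, Harnad and Hurtubise studied the extent to which these
determine the image of the Lagrange map, described its fibres, and obtained the
same relations for lattice evaluations of $\tau$-functions of CKP type. A short
proof of these results is given here. The coordinates are collected in a
generating function $F$, and the vanishing of its hyperdeterminants is shown to
be equivalent to a symmetric Darboux system for the square roots of the second
derivatives of $-\log F$. The initial value of the solution is an affine
coordinate matrix of the subspace. This gives the relations, their converse and
the fibres together. It also gives Oeding's theorem on principal minors, using
only differentiation and linear algebra.
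\end{abstract}

\section{Lagrangian Grassmannians, principal minors, CKP $\tau$-functions}

In the theory of Sato \cite{SS} and of Segal and Wilson \cite{SW}, a solution of
the KP hierarchy corresponds to a point of an infinite Grassmannian, and Hirota's
equations express the Pl\"ucker relations. For the CKP hierarchy \cite{DJKM} the
point is a Lagrangian subspace. The discrete CKP equation \cite{Ka,Sch} is
quartic: it is the vanishing of Cayley's hyperdeterminant, which also governs the
principal minors of symmetric matrices \cite{HS,Oe}.

Arthamonov, Harnad and Hurtubise \cite{AHH1} joined these subjects by means of
the Lagrange map. Their argument combines Pl\"ucker relations with isotropy
conditions, reduces to three-planes in six dimensions, and passes to a limit over
finite truncations. Our purpose is to replace it by the integration of one
elementary system of differential equations.

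\subsection{The Lagrangian Grassmannian and the Lagrange map}
\label{sec:setting}

Let $I=\{1,\dots,N\}$ with $N\ge3$, or $I=\{1,2,\dots\}$, in which case we write
$N=\infty$. Let $\HH=\HH_+\oplus\HH_-$ have orthonormal bases $f_j=e_{-j}$ for
$\HH_+$ and $f_j^*=(-1)^{j-1}e_{j-1}$ for $\HH_-$, $j\in I$, where the $e_i$ are
as in \cite{AHH1}. Its elements are pairs $(p,q)$ of row vectors in $\ell^2(I)$,
and the symplectic form is
\begin{equation}
\omega\big((p,q),(p',q')\big)=q\cdot p'-p\cdot q'.
\end{equation}
An element of the Grassmannian of virtual dimension zero is the row space
$\{(vP,vQ)\}$ of an admissible frame $(P\,|\,Q)$ \cite{SW}. Here $P-1$ is trace
class, $Q$ is Hilbert--Schmidt, and $v\mapsto(vP,vQ)$ is injective. For finite
$N$ only the last condition matters. The Lagrangian Grassmannian
$\Gr^\LL(\HH,\omega)$ consists of the elements $w^0$ with $PQ^T=QP^T$.

For a finite set $J\subset I$, the \emph{Lagrange coefficient} $\LL_J(w^0)$ is
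the (Fredholm) determinant of the matrix obtained from $P$ by replacing the
columns labelled by $J$ with those of $Q$. It is the Pl\"ucker coordinate of the
symmetric partition whose arm and leg lengths are $\{j-1\}_{j\in J}$. The
\emph{Lagrange map} sends $w^0$ to the projective class of the family $(\LL_J)$.

Cayley's hyperdeterminant of an array $(a_K)_{K\subset\{1,2,3\}}$ is
\begin{equation}\label{cayley}
\begin{aligned}
\Det(a)={}&a_\emptyset^2a_{123}^2+a_1^2a_{23}^2+a_2^2a_{13}^2+a_3^2a_{12}^2
-2a_\emptyset a_{123}(a_1a_{23}+a_2a_{13}+a_3a_{12})\\
&-2(a_1a_2a_{13}a_{23}+a_1a_3a_{12}a_{23}+a_2a_3a_{12}a_{13})\\
&+4(a_\emptyset a_{12}a_{13}a_{23}+a_1a_2a_3a_{123}),
\end{aligned}
\end{equation}
and the \emph{core hyperdeterminantal relations} are
\begin{equation}\label{core}
\Det\big((\LL_{J\cup K})_{K\subset\{i,j,k\}}\big)=0,
\qquad i,j,k\notin J\ \text{distinct}.
\end{equation}
To any family $(\LL_J)$ we attach the generating function
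\begin{equation}
F(y):=\sum_J\LL_J\,y^J,\qquad y^J:=\prod_{j\in J}y_j.
\end{equation}
Points $y,c\in\Cb^I$ always have finitely many nonzero entries, and $Y,C$ denote
the corresponding diagonal matrices. For distinct $i,j,k$, let $H_{ijk}$ be the
hyperdeterminant of the eight coefficients of $F$, regarded as a polynomial in
$y_i,y_j,y_k$. It is a function of the other variables. If $y_l=0$ for
$l\notin J$, the coefficient of $(y^J)^4$ in $H_{ijk}$ is the left side of
\eqref{core}. Hence the identities
\begin{equation}\label{full}
H_{ijk}\equiv0\quad\text{for all distinct }i,j,k
\end{equation}
imply the core relations.

\subsection{The CKP hierarchy and lattice evaluations}

Let $\tb=(t_1,t_2,\dots)$ and $[x]=(x,x^2/2,x^3/3,\dots)$. A KP $\tau$-function
is a solution of Hirota's residue equation
\begin{equation}\label{hirota}
\res_{z=\infty}\ e^{\sum_j(t_j-s_j)z^j}\,
\tau(\tb-[z^{-1}])\,\tau(\sbb+[z^{-1}])\,dz=0.
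\end{equation}
It may be holomorphic, as in \cite{SW}, with the shift parameters below taken in
the unit disc, or a formal series, with formal parameters. It is of \emph{CKP
type} if
\begin{equation}\label{ckp}
\tau(\tilde\tb)=\tau(\tb),\qquad \tilde\tb:=(t_1,-t_2,t_3,-t_4,\dots).
\end{equation}
This holds for the $\tau$-function $\sum_\lambda\pi_\lambda(w^0)s_\lambda(\tb)$
of any Lagrangian element $w^0$, where $\pi_\lambda$ are the Pl\"ucker
coordinates and $s_\lambda$ the Schur functions (Lemma~\ref{lem:ckp}).

Choose $\tb'=(t_1,0,t_3,0,\dots)$ and parameters $(x_a)_{a\in I}$ with
$x_a+x_b\ne0$ for all $a,b$. For finitely supported $\nb\in\Zb^I$ and finite
$K\subset I$ with indicator vector $\mathbf 1_K$, put
\begin{equation}\label{sigma}
\tau^\nb:=\tau\Big(\tb'+\sum_an_a([x_a]-[-x_a])\Big),\qquad
\sigma^\nb_K:=\tau^{\nb+\mathbf 1_K}\prod_{a\in K}\frac1{2x_a}
\prod_{\substack{a,b\in K\\a<b}}\Big(\frac{x_a-x_b}{x_a+x_b}\Big)^2.
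\end{equation}

\subsection{Outline of content and results}

The following two theorems contain the results of
\cite[Secs.~2.6, 3.6.2, 3.6.3]{AHH1} on the hyperdeterminantal relations.

\begin{theorem}\label{thm:lagrange}
Let $3\le N\le\infty$.
\begin{enumerate}
\item[(i)] The Lagrange coefficients of every $w^0\in\Gr^\LL(\HH,\omega)$ satisfy
\eqref{full}, and hence \eqref{core}.
\item[(ii)] Let $(\LL_J)$ be a nonzero family and $c$ any point with $F(c)\ne0$.
The family lies in the image of the Lagrange map if and only if it satisfies
\eqref{full} and the condition, vacuous for finite $N$,
\begin{equation}\label{hs}
\sum_{i,j\in I}\big|\partial_i\partial_j\log F(c)\big|<\infty.
\end{equation}
\item[(iii)] The fibres of the Lagrange map are the orbits of the group
$(\Zb_2)^I$ of sign changes $(f_j,f_j^*)\mapsto(\epsilon_jf_j,\epsilon_jf_j^*)$.
\item[(iv)] Generically, the core relations can replace \eqref{full} in (ii).
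More precisely, there are homogeneous polynomials $\phi_n$, $n\ge3$, in the
$\LL_J$ with $J\subset\{1,\dots,n\}$, with the following properties. For finite
$N$, \eqref{core} implies \eqref{full} on the Zariski open set
$\{\phi_N\neq0\}$, which meets the image. For $N=\infty$ it does so where all
$\phi_n\ne0$, and this holds on the image of a dense $G_\delta$ subset of the big
cell.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tau}
For every $\tau$-function of CKP type, all $\tb'$ and $\nb$, and all distinct
$i,j,k$,
\begin{equation}
\Det\big((\sigma^\nb_K)_{K\subset\{i,j,k\}}\big)=0.
\end{equation}
\end{theorem}

\begin{remark}
For $N=\infty$, the Zariski open set of \cite[Sec.~3.6.2]{AHH1} has to be
understood as in (iv), with one open condition for each truncation.
Remark~\ref{rem:infinite} shows that finitely many conditions never suffice. In
the first arXiv version of \cite{AHH1}, the general relation is printed with $-4$
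in place of the $+4$ in \eqref{cayley}, and the $N$-parameter corollary omits the
factor $1/(8x_ix_jx_k)$ from $\sigma^\nb_{ijk}$. The three-parameter statement
there agrees with ours on both points.
\end{remark}

For finite $N$, the parts of Theorem~\ref{thm:lagrange} have separate proofs in
the literature. Holtz and Sturmfels \cite{HS} obtained \eqref{core} from the
$3\times3$ case by Schur complements, and remarked without proof that the variety
of principal minors is a component of the solution set. Leaf \cite{Le} gave
further equations that single it out generically. The converse (ii) is Oeding's
theorem \cite{Oe}, first proved by representation theory. Part (iii), for
symmetric matrices, goes back to Engel and Schneider \cite{ES}, who work with
circuits in the graph of the matrix; see also \cite{GM}.

The simplest earlier proof of (ii) known to us, and the closest to ours, is that
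of Al Ahmadieh and Vinzant \cite{AV}, which is valid over more general rings.
They show that the Rayleigh differences of $F$ are squares of polynomials, and
split $F$ into irreducible factors. For each factor they adjust the signs of the
square roots to get a matrix of rank one modulo that factor, and then extract a
determinantal representation from its adjugate by divisibility and degree
arguments. We take square roots only locally, so polynomiality, factorization and
adjugates are not needed. The same computation also yields (i) and (iii).

This computation is Proposition~\ref{prop:main}, in Section~\ref{sec:finite}.
Section~\ref{sec:infinite} deduces Theorem~\ref{thm:lagrange} from it for all $N$
at once. It then proves Theorem~\ref{thm:tau} by the route of \cite{AHH1} (see
also \cite{AHH2}), including a proof of the addition formula used there.

\section{Hyperdeterminants and the Darboux system in finite dimensions}
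\label{sec:finite}

In this section $F\not\equiv0$ is a polynomial in $y_1,\dots,y_n$, of degree at
most one in each variable. Put $u=\log F$, and let subscripts on $u$ denote
partial derivatives. Since $\partial_k^2F=0$, we have, for all $i,j,k$,
\begin{equation}\label{affine}
u_{kk}=-u_k^2,\qquad u_{ijkk}=-2u_{ik}u_{jk}-2u_ku_{ijk}.
\end{equation}

\subsection{The hyperdeterminant in terms of $\log F$}

The next identity is the expression of the hyperdeterminant in cumulants, found
in Sturmfels and Zwiernik \cite{SZ}. We use it at a variable point.

\begin{lemma}\label{lem:log}
For distinct $i,j,k$,
\begin{equation}\label{log}
H_{ijk}=F^4\big(u_{ijk}^2+4u_{ij}u_{jk}u_{ki}\big).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial \eqref{cayley} is the discriminant of the quadratic
\[
(a_1+a_{13}y)(a_2+a_{23}y)-(a_\emptyset+a_3y)(a_{12}+a_{123}y).
\]
So $H_{ijk}$ is the discriminant $(\partial_k\Delta)^2-2\Delta\,\partial_k^2\Delta$
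of $\Delta:=\partial_iF\,\partial_jF-F\,\partial_i\partial_jF=-F^2u_{ij}$. By
\eqref{affine},
\[
\partial_k\Delta=-F^2(u_{ijk}+2u_ku_{ij}),\qquad
\partial_k^2\Delta=-2F^2(u_ku_{ijk}+u_k^2u_{ij}-u_{ik}u_{jk}),
\]
and substitution gives \eqref{log}.
\end{proof}

\subsection{The Darboux system and symmetric determinantal representations}

\begin{proposition}\label{prop:main}
Let $F(c)\ne0$. Then \eqref{full} holds if and only if there is a symmetric
matrix $A$ such that
\begin{equation}\label{rep}
F(y)=F(c)\det\big(1+A(Y-C)\big).
\end{equation}
This matrix satisfies $A_{ij}^2=-u_{ij}(c)$, and it is unique up to
$A\mapsto\epsilon A\epsilon$, where $\epsilon=\diag(\pm1,\dots,\pm1)$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Given \eqref{rep}, the matrix
\begin{equation}\label{G}
G(y):=\big(1+A(Y-C)\big)^{-1}A=A\big(1+(Y-C)A\big)^{-1}
\end{equation}
is symmetric, and $G(c)=A$. The rules for differentiating a determinant and an
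inverse give $u_i=G_{ii}$ and the \emph{Darboux system}
\begin{equation}\label{darboux}
\partial_kG_{ij}=-G_{ik}G_{kj}\qquad\text{for all }i,j,k.
\end{equation}
Therefore
\begin{align}
u_{ij}&=-G_{ij}^2,\label{two}\\
u_{ijk}&=2G_{ij}G_{jk}G_{ki},\label{three}
\end{align}
and \eqref{full} follows from Lemma~\ref{lem:log}.

\smallskip
\emph{Sufficiency.} Assume \eqref{full}. Write $i\sim j$ if $u_{ij}\not\equiv0$.
The second equation in \eqref{affine} shows that this relation is transitive, so
it divides the indices of the variables occurring in $F$ into classes. Take a
ball on which $F$ and the $u_{ij}$ with $i\sim j$ have no zeros. On it, put
$G_{ii}=u_i$ and choose holomorphic square roots $G_{ij}=G_{ji}$ of $-u_{ij}$ for
$i\neq j$. Then \eqref{two} holds for all $i,j$.

We claim that the signs can be chosen so that \eqref{darboux} holds. If
$i\not\sim j$, both sides of \eqref{darboux} vanish, by transitivity. If
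$i\sim j$, differentiating \eqref{two} shows that \eqref{darboux} is equivalent
to \eqref{three}. Now \eqref{three} follows from \eqref{affine} if two indices
coincide, and it reads $0=0$ if the indices are not all in one class. For
distinct indices in one class it holds up to sign, by Lemma~\ref{lem:log}.

Fix an index $b$ in each class. For distinct $j,k\neq b$ in that class, choose
the sign of $G_{jk}$ so that \eqref{three} holds for $b,j,k$. Then
\eqref{darboux} holds whenever one of its indices is $b$. For distinct
$j,k,l\ne b$ in the class, it follows that
\begin{equation}\label{compat}
\partial_b\partial_lG_{jk}=-\partial_l(G_{jb}G_{bk})
=G_{jl}G_{lb}G_{bk}+G_{jb}G_{bl}G_{lk}=-\partial_b(G_{jl}G_{lk}).
\end{equation}
Suppose that \eqref{three} has the wrong sign for $j,k,l$. Then
$\partial_lG_{jk}=+G_{jl}G_{lk}$, so \eqref{compat} makes $G_{jl}G_{lk}$
independent of $y_b$. By symmetry the same is true of $G_{jk}G_{kl}$ and
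$G_{kj}G_{jl}$, and hence of $G_{jk}^2$. This contradicts
$\partial_bG_{jk}=-G_{jb}G_{bk}\ne0$, and proves the claim.

Take $c'$ in the ball and put $A'=G(c')$. The system \eqref{darboux} determines
all Taylor coefficients of $G$ at $c'$ from $A'$, so $G$ coincides with the
solution $(1+A'(Y-C'))^{-1}A'$. Integrating $u_i=G_{ii}$ gives \eqref{rep} with
$A',c'$ in place of $A,c$. In particular $G$ extends to a rational symmetric
matrix, regular where $F\ne0$. Finally,
\[
1+A'(Y-C')=\big(1+A'(C-C')\big)\big(1+G(c)(Y-C)\big)
\]
gives \eqref{rep} with $A=G(c)$.

\smallskip
\emph{Uniqueness.} Conjugation by $\epsilon$ preserves \eqref{rep}. Two matrices
satisfying \eqref{rep} give rational matrices \eqref{G} with the same diagonal,
whose other entries agree up to sign by \eqref{two}. After conjugating one of
them by a suitable $\epsilon$, the entries $G_{bj}$ agree in every class.
Equation \eqref{three} for $b,j,k$ then forces all entries to agree. Now set
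$y=c$.
\end{proof}

\begin{remark}
Normalizing the signs along one row is a device used in both \cite{HS} and
\cite{AV}, and the functions $FG_{ij}$ correspond to the polynomial square roots
of \cite{AV}. For distinct indices, \eqref{darboux} is the classical system for
symmetric rotation coefficients; see \cite{XFP} for scalar forms of the Darboux
system. Its discrete analogue underlies the treatment of the CKP equation by
minors in \cite{Sch,BS}. The point here is that \eqref{affine} supplies the
equations with repeated indices, and then a single matrix determines the
solution.
\end{remark}

\subsection{The core relations on a Zariski open set}

Let $Z_n$ be the set of vectors of principal minors of symmetric $n\times n$
matrices. By Proposition~\ref{prop:main} with $c=0$, it is the closed subset of
$\{\LL_\emptyset=1\}$ defined by \eqref{full}.

\begin{proposition}\label{prop:generic}
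There is a polynomial $\phi_n$, not identically zero on $Z_n$, such that every
solution of \eqref{core} with $\LL_\emptyset=1$ and $\phi_n\ne0$ lies in $Z_n$.
\end{proposition}

\begin{proof}
Let $T$ be the torus where $\LL_\emptyset=1$ and all $\LL_J\ne0$, and let
$V\subset T$ be defined by \eqref{core}. That relation is quadratic in
$\LL_{J\cup\{i,j,k\}}$, with leading coefficient $\LL_J^2$. So the projection of
$V$ to the $d=n(n+1)/2$ coordinates with $|J|=1,2$ has finite fibres, and
$\dim V\le d$. The variety $Z_n$ is irreducible, projects onto $\Cb^d$, and meets
$T$ (take $A=1$). Hence $Z_n\cap T$ is an irreducible component of $V$. Take for
$\phi_n$ the product of $\prod_J\LL_J$ and a polynomial that vanishes on all the
other components but not on this one.
\end{proof}

We homogenize $\phi_n$ using $\LL_\emptyset$, keeping $\LL_\emptyset$ as a
factor.

\section{Infinite Lagrangian Grassmannians and the CKP hierarchy}
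\label{sec:infinite}

\subsection{Affine coordinates in finite and infinite dimensions}

For a symmetric Hilbert--Schmidt matrix $A$ and a point $c$, the frame
$(1-AC\,|\,A)$ is admissible and isotropic. Denote its row space by $w(A,c)$. The
elements $w(A,0)$ form the big cell. A determinant is linear in each column, so
the generating function of any frame is
\begin{equation}\label{FPQ}
F(y)=\det(P+QY).
\end{equation}
For $w(A,c)$ this is $\det(1+A(Y-C))$. If $y$ and $c$ are supported in
$\{1,\dots,n\}$, it involves only the leading $n\times n$ block of $A$.

\begin{lemma}\label{lem:chart}
Every $w^0\in\Gr^\LL(\HH,\omega)$ has $F\not\equiv0$. If $F(c)\ne0$, then
$w^0=w(A,c)$ for some symmetric Hilbert--Schmidt matrix $A$.
\end{lemma}

\begin{proof}
The first assertion is the standard existence of a coordinate Lagrangian
complement. The space $E=\{v:vP=0\}$ is finite dimensional, and $Q$ is injective
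on it. Choose a finite set $S$ such that the entries of $vQ$ labelled by $S$ give
an isomorphism $E\to\Cb^S$. Suppose $v$ is annihilated by the matrix defining
$\LL_S$, so that $vP$ vanishes off $S$ and $vQ$ vanishes on $S$. For all
$v'\in E$, isotropy gives $(vP)\cdot(v'Q)=(vQ)\cdot(v'P)=0$. Hence $vP=0$, so
$v\in E$, and then $v=0$. Thus $\LL_S\ne0$.

If $F(c)\ne0$, then $M=P+QC$ is invertible and $MQ^T=QM^T$. So $A=M^{-1}Q$ is
symmetric, and $M^{-1}(P\,|\,Q)=(1-AC\,|\,A)$.
\end{proof}

\subsection{Image and fibres of the Lagrange map}

Write $F^{(n)}$ for the restriction of $F$ to the first $n$ variables. We take
$n=N$ if $N$ is finite. Otherwise $n$ runs over the integers large enough that
$c$ is supported in $\{1,\dots,n\}$.

\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
(i) By Lemma~\ref{lem:chart}, each $F^{(n)}$ has the form \eqref{rep}. Apply
Proposition~\ref{prop:main}.

(ii) For $w(A,c)$, the sum in \eqref{hs} is $\sum|A_{ij}|^2$, so the conditions
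are necessary. Conversely, Proposition~\ref{prop:main} gives a matrix $A^{(n)}$
representing each $F^{(n)}$. The leading block of $A^{(n+1)}$ also represents
$F^{(n)}$, so after a conjugation by signs it equals $A^{(n)}$. The $A^{(n)}$ are
then the leading blocks of one symmetric matrix $A$, which is Hilbert--Schmidt by
\eqref{hs}. The element $w(A,c)$ has generating function $F/F(c)$.

(iii) The sign change $\epsilon$ takes $w(A,c)$ to $w(\epsilon A\epsilon,c)$,
which has the same generating function. Conversely, two elements with the same
image can be written as $w(A,c)$ and $w(A',c)$ with the same $c$. By uniqueness
in Proposition~\ref{prop:main}, the set of $\epsilon$ for which $A'$ and
$\epsilon A\epsilon$ have the same leading $n\times n$ block is nonempty. These
sets are closed in the compact group $(\Zb_2)^I$ and decrease with $n$, so they
have a common element.

(iv) Apply Proposition~\ref{prop:generic} to each $F^{(n)}$. On the big cell,
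$\phi_n$ is a nonzero polynomial in finitely many entries of $A$, so it is
nonzero on a dense open set. For $N=\infty$, Baire's theorem gives the last
assertion.
\end{proof}

\begin{remark}
If $Q$ is only required to be compact, as in \cite{SW}, the sole change is that
\eqref{hs} is replaced by compactness of the matrix $A$ constructed in (ii).
\end{remark}

\begin{remark}\label{rem:infinite}
Let $N=\infty$, let $F$ come from a Lagrangian element, and take $n$ so large
that $F^{(n)}\not\equiv0$. Adapting an example in \cite{HS}, put
\[
\hat F:=F^{(n)}\cdot(1-y_{n+1}y_{n+2}y_{n+3}y_{n+4}).
\]
Its coefficients satisfy \eqref{core}. If $i,j,k\le n$, this follows from (i). If
$i,j,k>n$, at most one of the eight coefficients is nonzero. In the other cases
the polynomial in $y_i,y_j,y_k$ with these eight coefficients is a product of
polynomials in disjoint sets of variables, and Lemma~\ref{lem:log} applies. But
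$\hat F$ has $H_{n+1,n+2,n+3}=(F^{(n)})^4y_{n+4}^2\not\equiv0$, while its
coefficients agree with those of $F$ for $J\subset\{1,\dots,n\}$. So every
Zariski open set that meets the image contains solutions of \eqref{core} outside
the image.
\end{remark}

\begin{corollary}[Oeding \cite{Oe}]
For finite $N$, the image of the Lagrange map is cut out by the orbit of the core
relations under $\Sl(2)^N\rtimes S_N$.
\end{corollary}

\begin{proof}
The $j$th factor $\Sl(2)$ acts on the pair formed by the $j$th columns of $P$ and
$Q$, and in the same way on each pair $(\LL_J,\LL_{J\cup\{j\}})$, $j\notin J$.
The group $S_N$ permutes the labels. So the image is invariant, and by (i) it
satisfies the whole orbit of relations. By \eqref{FPQ}, the group contains the
translations $F(y)\mapsto F(y+c)$. These turn the core relations with
$J=\emptyset$ into $H_{ijk}(c)=0$, and (ii) applies.
\end{proof}

\subsection{Lattice evaluations of $\tau$-functions of CKP type}

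The two lemmas below are known \cite{DJKM,SS,Sh}. We prove them to keep the
argument self-contained.

\begin{lemma}\label{lem:ckp}
The $\tau$-function of a Lagrangian element satisfies \eqref{ckp}.
\end{lemma}

\begin{proof}
Since $s_\lambda(\tilde\tb)=s_{\lambda^T}(\tb)$ \cite[Sec.~I.3]{Mac}, it suffices
to show that $\pi_\lambda=\pi_{\lambda^T}$. For $w(A,0)$, expanding the wedge
product of the rows of $(1\,|\,A)$ gives, in Frobenius notation,
\[
\pi_{(\mathbf a|\mathbf b)}=(-1)^{\sum_r(a_r+b_r)}\det(A_{b_r+1,\,a_s+1})_{r,s}.
\]
This is symmetric under $\mathbf a\leftrightarrow\mathbf b$. In general, the
Pl\"ucker coordinates of $w(A,\theta c)$ are polynomials in $\theta$, and this
element is in the big cell for small $\theta$. So the equality persists at
$\theta=1$.
\end{proof}

For $\xi=(\xi_1,\dots,\xi_k)$ and $\eta=(\eta_1,\dots,\eta_k)$, put
\[
\kappa(\xi;\eta):=\frac{\prod_{a<b}(\xi_a-\xi_b)(\eta_b-\eta_a)}
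{\prod_{a,b}(\xi_a-\eta_b)},\qquad
D(\xi;\eta):=\kappa(\xi;\eta)\,
\tau\Big(\tb+\sum_a[\xi_a]-\sum_b[\eta_b]\Big).
\]

\begin{lemma}[Addition formula]\label{lem:addition}
Every KP $\tau$-function satisfies
\begin{equation}\label{addition}
\tau(\tb)^{k-1}D(\xi;\eta)=\det\big(D(\xi_a;\eta_b)\big)_{1\le a,b\le k}.
\end{equation}
\end{lemma}

\begin{proof}
We may take the parameters to be distinct. In \eqref{hirota}, replace $\tb$ by
$\tb+\sum_a[\xi_a]-\sum_{b>1}[\eta_b]$ and $\sbb$ by $\tb-[\eta_1]$. With
$\zeta=1/z$, the equation says that the residues of
\[
\frac{\prod_{b>1}(\zeta-\eta_b)}{(\zeta-\eta_1)\prod_a(\zeta-\xi_a)}\;
\tau\Big(\tb+\sum_a[\xi_a]-\sum_{b>1}[\eta_b]-[\zeta]\Big)\,
\tau\big(\tb-[\eta_1]+[\zeta]\big)
\]
at $\eta_1,\xi_1,\dots,\xi_k$ have sum zero. (For formal series, apply the
residue theorem to each power of $\zeta$ in the product of $\tau$-functions.)
Multiplying by
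$\kappa(\xi;\eta)\prod_a(\xi_a-\eta_1)/\prod_{b>1}(\eta_b-\eta_1)$ gives
\[
\tau(\tb)\,D(\xi;\eta)=\sum_{a=1}^k(-1)^{a-1}D(\xi_a;\eta_1)\,
D(\xi\setminus\xi_a;\eta\setminus\eta_1).
\]
This is the expansion of a determinant along its first column, so
\eqref{addition} follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The shifts $[x_a]-[-x_a]$ have only odd components, so we may absorb $\nb$ into
$\tb'$. If $\tau$ vanishes identically in the odd variables, there is nothing to
prove. Otherwise we may assume $\tau(\tb')\ne0$, by continuity, or by passing to
the field of fractions in the formal case. Define
\[
A_{ab}:=\frac{\tau(\tb'+[x_a]-[-x_b])}{(x_a+x_b)\,\tau(\tb')},
\qquad a,b\in\{i,j,k\}.
\]
The involution $\tb\mapsto\tilde\tb$ fixes $\tb'$ and sends $[x]$ to $-[-x]$, so
$A$ is symmetric by \eqref{ckp}. Lemma~\ref{lem:addition}, with $\xi_a=x_a$ and
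$\eta_a=-x_a$, shows that $\sigma^{\mathbf 0}_K/\tau(\tb')$ is the principal
minor of $A$ labelled by $K$. These minors are the coefficients of $\det(1+AY)$.
Their hyperdeterminant vanishes by Proposition~\ref{prop:main}, as a polynomial
identity in the entries of $A$.
\end{proof}

\subsection{Concluding summary}

Each property of the Lagrange map in Theorem~\ref{thm:lagrange}(i)--(iii) is a
property of the system \eqref{darboux}. Eliminating $G$ from it gives the
hyperdeterminantal relations. Solving for $G$ recovers the Lagrangian subspace,
and the signs left free in doing so account for the fibres. Passing to infinite
dimensions adds only the condition \eqref{hs} on the size of the initial value.

\end{document}
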